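# Infinitely many normalized standing waves for the mass-subcritical NLS with an arbitrary periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u+V(x)u-|u|^{p-2}u=\lambda u$ in $\mathbb R^N$, with $N\ge2$ and $2<p<2+4/N$, has infinitely many solutions of any prescribed $L^2$-norm, with pairwise different energies, for every bounded periodic potential $V$. No nondegeneracy, symmetry or smallness is assumed, and higher order terms of any growth may be added to the nonlinearity. The solutions consist of an unbounded number of bumps of both signs. The bumps are held in equilibrium by their mutual forces, so the potential need not pin them.

## 1 Introduction

Given $\alpha>0$ and a periodic potential $V$, we look for pairs $(u,\lambda)$ that solve
$$
-\Delta u+V(x)u-f(u)=\lambda u,\qquad u\in H^1(\mathbb R^N),\qquad |u|_2^2=\alpha. \tag{$P_\alpha$}
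$$
They describe standing waves of mass $\alpha$ in a periodic medium, such as a condensate in an optical lattice. With $F(s):=\int_0^sf$, the energy of $u$ is
$$
\Phi(u):=\frac12\int(|\nabla u|^2+Vu^2)-\int F(u).
$$

For constant $V$ and a mass-subcritical power, the radial solutions of Berestycki and Lions [5] can be scaled to infinitely many solutions of $(P_\alpha)$. A periodic potential destroys both scaling and radial symmetry, and it gives no compactness in return. Minimizers were found by Alves and Ji [2] under a smallness condition on $V$. He, Ikoma and Ji [8] obtained, for small mass and without that condition, local minimizers and, for supercritical growth, mountain pass solutions. Genus arguments give infinitely many solutions of related problems when the nonlinearity decays in $x$ [13].

For the fully periodic problem, the closest result is that of Ackermann and Weth [1]. They glue $n$ distant translates of a solution of mass $\alpha/n$ and obtain infinitely many solutions of mass $\alpha$, provided that the building block is *fully nondegenerate*. They verify this hypothesis in a singular limit, near a nondegenerate critical point of $V$. For a given equation it is hard to check, and it fails for every solution if $V$ is independent of one coordinate. At fixed $\lambda$, the multibump theory of Coti Zelati and Rabinowitz [7] also rests on a hypothesis on the solution set. Such hypotheses ensure that the medium pins each bump against the pull of the others.

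We show that in the mass-subcritical regime no hypothesis of this kind is needed. We assume:

- **(H1)** $N\ge2$, and $V\in L^\infty(\mathbb R^N)$ is $\mathbb Z^N$-periodic.
- **(H2)** $f\in C(\mathbb R)$ is odd. There are $p\in(2,2+\frac4N)$, $q>p$ and $s_0>0$ such that $f$ is smooth on $(0,s_0]$ and
$$\Big|\frac{d^j}{ds^j}\big(f(s)-s^{p-1}\big)\Big|\le C_js^{q-1-j}\qquad\text{for }0<s\le s_0,\ j\ge0 .$$

Nothing is required of $f$ at infinity. Examples are $|s|^{p-2}s$ and $|s|^{p-2}s\pm|s|^{q-2}s$ with any $q>p$.

**Theorem 1.1.** *Assume (H1) and (H2). For every $\alpha>0$, problem $(P_\alpha)$ has infinitely many bounded sign-changing solutions, with pairwise different energies and pairwise different Lagrange multipliers.*

In particular, no two of these solutions are related by a symmetry of the equation. The pure power with constant $V$ shows the limits of any statement that covers all potentials. For $N=1$ there is only one energy level. Positive solutions are unique up to translation [10]. For $p=2+4/N$ there is no solution of small mass. We do not treat nonlinearities that are mass-supercritical at the origin, nor the stability of our solutions.

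To describe the solutions, put $\lambda_0:=\inf\sigma(-\Delta+V)$. Let $\varphi>0$ be the periodic solution of $(-\Delta+V)\varphi=\lambda_0\varphi$ with $\langle\varphi^2\rangle=1$, where $\langle\cdot\rangle$ is the mean value. Let $\Theta$ be the positive square root of the homogenized matrix of $-\operatorname{div}(\varphi^2\nabla)$. Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^{p-1}$. Set
$$
M:=|Q|_2^2,\quad \gamma:=\langle\varphi^p\rangle^{-\frac1{p-2}},\quad \nu:=\frac4{p-2}-N>0,\quad \varepsilon_n:=\Big(\frac{\alpha}{n\gamma^2M\det\Theta}\Big)^{1/\nu}.
$$

**Theorem 1.2.** *Assume (H1) and (H2), and fix $\alpha>0$. Along a sequence of integers $n\to\infty$, problem $(P_\alpha)$ has solutions $(u_n,\lambda_n)$ with the following properties.*

*(i) There are signs $\sigma_i$, not all equal, and points $\xi_i$ with $\min_{i\ne j}|\xi_i-\xi_j|\to\infty$ such that, uniformly in $x$,*
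$$u_n(x)=\gamma\varepsilon_n^{2/(p-2)}\varphi(x)\Big(\sum_{i=1}^n\sigma_iQ(\varepsilon_n\Theta^{-1}x-\xi_i)+o(1)\Big).$$

*(ii) $\lambda_n=\lambda_0-(1+o(1))\varepsilon_n^2$ and $\Phi(u_n)=\frac\alpha2\big(\lambda_0-(\frac{\nu}{\nu+2}+o(1))\varepsilon_n^2\big)$.*

*(iii) The Morse index of $u_n$ under the mass constraint is at least $n-1$.*

Theorem 1.1 follows from (i) and (ii).

The proof uses that a bump of mass $\alpha/n$ is much wider than the period. Its energy depends periodically and very smoothly on its position, so the pinning force is smaller than every power of $1/n$. We place the bumps close enough for their interaction to dominate this force. Equal signs attract and opposite signs repel. We balance a ring under tension against spokes and an inner ring under compression. This network is nondegenerate up to rigid motions, with bounds that are polynomial in $n$. A topological argument then selects its position and orientation.

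Balanced chains of bumps were used for constant coefficients by Musso, Pacard and Wei [11], and without symmetry by Ao, Musso, Pacard and Wei [3]. Our network is a variant of theirs. Single bumps near a band edge were constructed for symmetric potentials by Ilan and Weinstein [9], and the extreme weakness of their pinning is familiar from asymptotic studies such as [12]. As in [1], we handle the constraint through an extended Lagrangian. The new point is to carry out the network construction in a medium without symmetry, with estimates that hold as the number of bumps grows like any power of their width. This growth is what allows a fixed mass.

Section 2 contains the rescaling, the linear theory and a topological lemma. Section 3 treats single bumps and pairs. In Section 4 we glue the bumps along the network, and in Section 5 we prove Theorem 1.2. The nondegeneracy of the network is checked in the Appendix.

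### 1.1 Notation

Throughout, $m$ is a large even integer. The numbers $n$ and $\ell$, fixed in Section 4, satisfy
$$m\le n\le32m,\qquad K\log m\le\ell\le2K\log m .$$
We put $\varepsilon:=\varepsilon_n\asymp m^{-1/\nu}$ and
$$\tau:=\min\Big\{1,\frac{2(q-p)}{p-2}\Big\},\qquad \vartheta:=\min\Big\{\frac{p-2}4,\frac1{10}\Big\}.$$
Note that $p<4$. We choose first $K$ large, then an integer $k\ge4$, and then $\delta>0$ small, all independent of $m$, so that for large $m$
$$
e^{-(p-2)\ell/2}\le\varepsilon,\qquad \varepsilon^{k-1}\le e^{-2\ell},\qquad e^{\delta\ell}\le\varepsilon^{-\tau/100},\qquad 10k\delta\le p-2. \tag{1.1}
$$

Constants $C$, and those implicit in $O(\cdot)$, do not depend on $m$. We write $O^*(Y)$ for a quantity bounded by $Cm^{C_0}Y$, where **$C_0$ depends only on $N$ and $p$**. Thus $n$, $\ell$ and $e^{\delta\ell}$ are $O^*(1)$. Only finitely many exponents $C_0$ occur, and they are independent of $K,k,\delta$. We may therefore take $K$ so large that
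$$O^*(e^{-\vartheta\ell/2})\to0\qquad\text{as }m\to\infty. \tag{1.2}$$

Put $I:=[1-\frac\delta2,1+\frac\delta2]$, $Q_t(x):=t^{1/(p-2)}Q(\sqrt t\,x)$ and $E_\xi(x):=e^{-(1-\delta)|x-\xi|}$. We use these classical facts [10, 14]:

- $Q$ is radially decreasing, $Q\asymp(1+|x|)^{-(N-1)/2}e^{-|x|}$, and $|D^jQ|\le C_jQ$.
- The kernel of $-\Delta+1-(p-1)Q^{p-2}$ in $H^1$ is spanned by $\partial_1Q,\dots,\partial_NQ$.

Hence, for $t\in I$, all derivatives of $Q_t$ in $(x,t)$ are $O(E_0)$, and $E_0\le Ce^{2\delta|x|}Q_t$.

## 2 Preliminary results

We substitute
$$u(x)=\gamma\varepsilon^{2/(p-2)}\varphi(x)\,v(\varepsilon\Theta^{-1}x),\qquad\lambda=\lambda_0-\varepsilon^2t. \tag{2.1}$$
Define
$$a(y):=\varphi(\Theta y)^2\Theta^{-2},\qquad b(y):=\varphi(\Theta y)^2,\qquad c(y):=\gamma^{p-2}\varphi(\Theta y)^p.$$
These coefficients are Lipschitz and periodic with respect to $\Lambda:=\Theta^{-1}\mathbb Z^N$. The homogenized matrix of $a$ is the identity, and $\langle b\rangle=\langle c\rangle=1$. For a periodic function $h$ we write $h_\varepsilon:=h(\cdot/\varepsilon)$. By the definition of $\varepsilon_n$, problem $(P_\alpha)$ becomes
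$$
Lv:=-\operatorname{div}(a_\varepsilon\nabla v)+tb_\varepsilon v=f_\varepsilon(v),\qquad\int b_\varepsilon v^2=nM. \tag{2.2}
$$
Here $f_\varepsilon(x,s):=\gamma^{-1}\varepsilon^{-2-2/(p-2)}\sqrt{b_\varepsilon}\,f(\gamma\varepsilon^{2/(p-2)}\sqrt{b_\varepsilon}\,s)$. We suppress its argument $x$ and denote its primitive in $s$ by $F_\varepsilon$. For $s\neq0$ in a bounded set, (H2) gives
$$
|\partial_s^jf_\varepsilon(s)|\le C_j|s|^{p-1-j},\qquad|\partial_s^j(f_\varepsilon(s)-c_\varepsilon|s|^{p-2}s)|\le C_j\varepsilon^\tau|s|^{p-1-j}. \tag{2.3}
$$
We write $\langle v,w\rangle:=\int(a_\varepsilon\nabla v\cdot\nabla w+tb_\varepsilon vw)$ and $T:=L^{-1}$. All estimates are uniform in $t\in I$.

**Lemma 2.1.** *Let $g\in L^2\cap L^\infty$, and let $h\in L^\infty$ be $\Lambda$-periodic.*

*(a) If $\log\varpi$ is $(1-\frac{2\delta}3)$-Lipschitz and $|g|\le\varpi$, then $|Tg|\le C\varpi$. Moreover, a fixed Hölder norm of $Tg$ is bounded by $C|g|_\infty$.*

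*(b) If $|D^jg|\le E_\xi$ for $j\le4$, then $|T(h_\varepsilon g)-\langle h\rangle(t-\Delta)^{-1}g|\le C\varepsilon E_\xi$.*

*Proof.* We use the two-scale expansion of [4]. Suppose that $(t-\Delta)v_0=\langle h\rangle g$ with smooth $v_0,g$. With $\mathcal A:=-\operatorname{div}(a\nabla)$ and the summation convention, take periodic solutions of
$$
\mathcal A\chi_j=\partial_ia_{ij},\qquad \mathcal A\chi_{jl}=a_{jl}+a_{li}\partial_i\chi_j+\partial_i(a_{il}\chi_j)-\delta_{jl},
$$
$$
\mathcal A\chi_b=1-b,\qquad\mathcal A\chi_h=h-\langle h\rangle .
$$
The right-hand sides are bounded and have mean zero, so these correctors exist and are Lipschitz. Evaluate them at $x/\varepsilon$ and put
$$v^\varepsilon:=v_0+\varepsilon\chi_j\partial_jv_0+\varepsilon^2(\chi_{jl}\partial_{jl}v_0+t\chi_bv_0+\chi_hg).$$
The terms of order $\varepsilon^{-1}$ and $\varepsilon^0$ in $Lv^\varepsilon-h_\varepsilon g$ cancel. Hence, pointwise,
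$$
|v^\varepsilon-v_0|+|Lv^\varepsilon-h_\varepsilon g|\le C\varepsilon\sum_{j\le4}(|D^jv_0|+|D^jg|). \tag{2.4}
$$

Take $h=1$ and $v_0=e^{\theta\cdot x}$ with $|\theta|=1-\delta/2$. Then $t-|\theta|^2\ge\delta/4$, so $v^\varepsilon\asymp e^{\theta\cdot x}$ and $Lv^\varepsilon\ge\frac\delta8e^{\theta\cdot x}$. By the maximum principle, a bound $|g|\le e^{\theta\cdot x}$ implies $|Tg|\le Ce^{\theta\cdot x}$, and likewise for finite positive combinations of such exponentials. For a suitable finite set of vectors $\theta$ we have $\varpi(y)\le\varpi(x)\sum_\theta e^{\theta\cdot(y-x)}$. This proves the first part of (a). The second part is the De Giorgi–Nash estimate.

In (b), the function $v_0=\langle h\rangle(t-\Delta)^{-1}g$ satisfies $|D^jv_0|\le CE_\xi$ for $j\le4$. So (b) follows from (2.4) and (a). ∎

Fix $\psi_j(x):=-x_j\psi(x)$, where $0\ne\psi\in C_c^\infty(B_1)$ is radial and nonnegative. Then
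$$\int\psi_jQ_t=0,\qquad \int\psi_j\partial_lQ_t=d(t)\delta_{jl}\quad\text{with }d(t)>0.$$
For finitely many points $\xi_i$ with mutual distances at least $\ell-1$, and for $\beta\in\{\delta,1-\delta\}$, put
$$
\psi_{ij}:=\psi_j(\cdot-\xi_i),\qquad\varpi:=\max_ie^{-\beta|\cdot-\xi_i|},\qquad P:=(p-1)c_\varepsilon\sum_iQ_t(\cdot-\xi_i)^{p-2}.
$$
Let $X$ be the Banach space of continuous functions with $\|w\|:=\sup|w|/\varpi<\infty$. For $\mu=(\mu_{ij})$ we use the maximum norm.

**Lemma 2.2.** *For large $m$ the map*
$$(w,\mu)\mapsto\Big(w-T\big(Pw+\textstyle\sum\mu_{ij}\psi_{ij}\big),\ \big(\int w\psi_{ij}\big)_{i,j}\Big),\qquad w\in X,$$
*is an isomorphism. Its inverse is bounded independently of $m$, of the points and of their number.*

*Proof.* Since $P$ vanishes at infinity, Lemma 2.1(a) shows that $w\mapsto T(Pw)$ is compact. It therefore suffices to exclude a sequence, with $m\to\infty$, such that $\|w\|+|\mu|=1$ and the images tend to zero.

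Choose any index $i=i(m)$. After a translation in $\varepsilon\Lambda$ we have $\xi_i\to0$. Along a subsequence, $t$ and $(\mu_{ij})_j$ converge. By the Hölder bound, we may also assume that $w\to w_\infty$ locally uniformly, with $w_\infty$ bounded. We approximate by functions in $C_c^\infty$, apply Lemma 2.1(b), and control the remainder by Lemma 2.1(a) with the weight $e^{|x|/2}$. This gives, for the limits,
$$w_\infty=(t-\Delta)^{-1}\Big((p-1)Q_t^{p-2}w_\infty+\sum_j\mu_j\psi_j\Big),\qquad\int w_\infty\psi_j=0 .$$
Thus $w_\infty\in H^2$. Testing the corresponding differential equation with $\partial_lQ_t$ gives $\mu_l=0$. The nondegeneracy of $Q$ and the orthogonality conditions then give $w_\infty=0$.

The indices were arbitrary. Hence $|\mu|\to0$, and $w\to0$ uniformly on $\bigcup_iB_R(\xi_i)$ for each $R$. Outside these balls $P$ is uniformly small if $R$ is large. So $\sup|Pw|/\varpi\to0$, and Lemma 2.1(a) yields $\|w\|\to0$, a contradiction. ∎

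We use the contraction principle in the following form; compare [1, Lemma 2.1]. Suppose that $h$ is $C^1$ on a ball $B_r(0)$ of a Banach space, and that $J$ is an isomorphism with $\|J^{-1}\|\le C$. If $\|dh-J\|\le\frac1{2C}$ on the ball and $\|h(0)\|<\frac r{2C}$, then $h$ has exactly one zero there, of norm at most $2C\|h(0)\|$.

The last lemma is a local form of the argument of Conley and Zehnder [6].

**Lemma 2.3.** *Let $Z$ be a closed connected manifold. Let $H(z)$ be symmetric $d\times d$ matrices, $C^1$ in $z\in Z$, with $|H(z)y|\ge\kappa|y|$ for some $\kappa>0$. If $W\in C^1(Z\times B_\rho)$ satisfies*
$$|\nabla_yW(z,y)-H(z)y|\le\kappa\rho/10,$$
*then $W$ has a critical point.*

*Proof.* Put $W_1(z,y):=W(z,0)+\frac12H(z)y\cdot y$, so that $|W-W_1|\le\kappa\rho^2/10$. Take $\chi\in C_c^\infty(B_\rho)$ with $0\le\chi\le1$, $\chi=1$ on $B_{\rho/2}$ and $|\nabla\chi|\le3/\rho$. The function $\widetilde W:=W_1+\chi(W-W_1)$ on $Z\times\mathbb R^d$ satisfies $|\nabla_y\widetilde W|\ge\kappa\rho/10$ for $|y|\ge\rho/2$. Hence it satisfies the Palais–Smale condition, and its critical points are critical points of $W$.

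For large $R$, the pair $(\{\widetilde W\le R\},\{\widetilde W\le-R\})$ coincides with the corresponding pair for $W_1$. That pair is homotopy equivalent to the disc and sphere bundle pair of the negative eigenbundle of $H$. By the Thom isomorphism its $\mathbb Z_2$-homology is nonzero. The deformation lemma now gives a critical point. ∎

## 3 Single bumps and their interaction

We will repeatedly use this observation: if $h$ is $\varepsilon\Lambda$-periodic and $j\ge1$, then
$$|h-\langle h\rangle|_\infty\le C\varepsilon^j|D^jh|_\infty. \tag{3.1}$$
It follows by iteration, since every derivative of $h$ has mean zero.

**Proposition 3.1.** *For $\xi\in\mathbb R^N$ and $t\in I$ there are functions $U=U_{\xi,t}$ with the following properties.*

*(a) $U_{\xi+h,t}=U_{\xi,t}(\cdot-h)$ for $h\in\varepsilon\Lambda$. Both $U$ and $LU$ are $C^k$ in $(\xi,t)$, and their derivatives up to order $k$ are $O(E_\xi)$.*

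*(b) $|U-Q_t(\cdot-\xi)|+|LU-c_\varepsilon Q_t(\cdot-\xi)^{p-1}|\le C\varepsilon^\tau E_\xi$, and $U\ge\frac12Q_t(\cdot-\xi)$ on $B_{2\ell}(\xi)$.*

*(c) The residual $\mathcal R:=LU-f_\varepsilon(U)$ satisfies $|\mathcal R|+|\nabla_\xi\mathcal R|\le Ce^{-2\ell}e^{-\delta|x-\xi|}$.*

*Proof.* Let $\zeta$ be a cutoff with bounded derivatives that equals $1$ on $B_{2\ell}$ and vanishes outside $B_{2\ell+1}$. Write $\zeta_\xi:=\zeta(\cdot-\xi)$. We solve
$$
U=T\Big(\zeta_\xi f_\varepsilon(U)+\sum_j\mu_j\psi_j(\cdot-\xi)\Big),\qquad\int U\psi_j(\cdot-\xi)=0. \tag{3.2}
$$
We use the space $X$ for the single point $\xi$ with $\beta=1-\delta$, and seek $U=Q_t(\cdot-\xi)+w$ with $\|w\|+|\mu|<\varepsilon^{\tau/2}$.

On the support of $\zeta_\xi$ we have, by (1.1),
$$|w|\le C\varepsilon^{\tau/2}e^{4\delta\ell}Q_t(\cdot-\xi)\le\tfrac12Q_t(\cdot-\xi).$$
Consequently, for $j\le k+1$, on that support
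$$|\partial_s^jf_\varepsilon(U)|\,E_\xi^j\le CE_\xi^{p-1}e^{2j\delta|x-\xi|}\le CE_\xi .$$
Also $\partial_tT=-Tb_\varepsilon T$. By Lemma 2.1(a), the system (3.2) is therefore given by a map that is $C^k$ in $(\xi,t,w,\mu)$, with derivatives bounded independently of $m$. Here we use that the norms belonging to nearby points $\xi$ are uniformly equivalent. The rapidly oscillating coefficients are never differentiated.

At $(w,\mu)=0$ the error in (3.2) is $O(\varepsilon^\tau)$, by Lemma 2.1, (2.3) and (1.1). Moreover $|\zeta_\xi f_\varepsilon'(U)-P|_\infty\to0$ uniformly on our ball. Lemma 2.2 and the contraction principle give a unique solution, with $\|w\|+|\mu|\le C\varepsilon^\tau$. This proves (b). Uniqueness and the implicit function theorem give (a). They also show that $\mu$ is $\varepsilon\Lambda$-periodic in $\xi$ and bounded in $C^k$.

For (c), consider the periodic function $\Gamma(\xi):=\frac12\langle U,U\rangle-\int\zeta_\xi F_\varepsilon(U)$. Differentiating it and the constraint in (3.2), we find
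$$\nabla\Gamma=J\mu+O(e^{-2\ell}),\qquad J_{lj}:=\int(\partial_l\psi_j)(\cdot-\xi)\,U=-d(t)\delta_{lj}+O(\varepsilon^\tau).$$
The term $O(e^{-2\ell})$ comes from the derivative of the cutoff. Since $\nabla\Gamma$ has mean zero, $J\mu$ has mean $O(e^{-2\ell})$. Applying (3.1) to $J\mu$ and to $\nabla_\xi\mu$, and using (1.1), we obtain
$$|\mu|+|\nabla_\xi\mu|\le Ce^{-2\ell}.$$
Finally, $\mathcal R=(\zeta_\xi-1)f_\varepsilon(U)+\sum_j\mu_j\psi_j(\cdot-\xi)$. The first term and its $\xi$-gradient vanish on $B_{2\ell}(\xi)$ and are $O(E_\xi^{p-1})$. As $(p-1)(1-\delta)\ge1+\delta$, (c) follows. ∎

Next we recall the interaction of two bumps in the homogenized equation. Let $\mathcal G$ be the kernel of $(1-\Delta)^{-1}$. Let $\mathcal I\le e^{|x|}$ be the radial solution of $\Delta\mathcal I=\mathcal I$ with $\mathcal I(0)=1$. The function $h:=Q^{p-1}*Q^{p-1}$ is radial and decays at every exponential rate below $p-1$. The mean value formula gives
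$$
(Q^{p-1}*Q)(z)=(\mathcal G*h)(z)=\mathcal G(z)\int_{|y|<|z|}h\mathcal I+\mathcal I(z)\int_{|y|>|z|}h\mathcal G=\omega(|z|)+O(e^{-p|z|/2}) \tag{3.3}
$$
for large $|z|$. Here $\omega:=\big(\int h\mathcal I\big)\mathcal G$ is a positive multiple of $r^{1-N/2}K_{N/2-1}(r)$. By the asymptotics of Bessel functions, the force $g:=-\omega'$ satisfies
$$
g(r)\asymp r^{-\frac{N-1}2}e^{-r},\qquad\beta(r):=-\frac{rg'(r)}{g(r)}=r+\frac{N-1}2+o(1)\qquad(r\to\infty). \tag{3.4}
$$

**Proposition 3.2.** *There are $\bar t=1+O(\varepsilon^\tau)$, numbers $M'_\varepsilon\to\nu M/2$ and even functions $\omega_\varepsilon\in C^k(\mathbb R^N)$ such that the following holds for $|t-\bar t|\le e^{-\ell/2}$.*

*(a) $\int b_\varepsilon U_{\xi,t}^2=M+M'_\varepsilon(t-\bar t)+O(e^{-\ell})$.*

*(b) $\nabla_\xi\langle U_{\xi,t},U_{\eta,t}\rangle=O(e^{-(1-2\delta)|\xi-\eta|})$. If $|\xi-\eta|\ge\ell-1$, this gradient equals $\nabla\omega_\varepsilon(\xi-\eta)+O^*(e^{-3\ell/2})$.*

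*(c) For $\big||z|-\ell\big|\le1$ we have $D^3\omega_\varepsilon(z)=O^*(e^{-\ell})$ and*
$$D^j\big(\omega_\varepsilon(z)-\omega(|z|)\big)=O(\varepsilon^{\tau/3}e^{-\ell}),\qquad j\le2 .$$

*Proof.* Let $M_\varepsilon(t)$ be the mean of $\int b_\varepsilon U_{\xi,t}^2$ over $\xi$. By (3.1), the two differ by $O(e^{-2\ell})$. The function $M_\varepsilon$ is bounded in $C^k(I)$, and $M_\varepsilon(t)=Mt^{\nu/2}+O(\varepsilon^\tau)$ by Proposition 3.1(b). Hence $M_\varepsilon(\bar t)=M$ for some $\bar t=1+O(\varepsilon^\tau)$. By interpolation, $M'_\varepsilon:=M_\varepsilon'(\bar t)\to\nu M/2$. This proves (a).

The function $\langle U_{\xi,t},U_{\eta,t}\rangle=\int(LU_{\xi,t})U_{\eta,t}$ is symmetric in $\xi,\eta$. Its derivatives in $(\xi,\eta,t)$ up to order $k$ are bounded by
$$C\int E_\xi E_\eta\le Ce^{-(1-2\delta)|\xi-\eta|}.$$
Let $\omega_\varepsilon(z)$ be the mean of the periodic function $\eta\mapsto\langle U_{\eta+z,\bar t},U_{\eta,\bar t}\rangle$. Then $\omega_\varepsilon$ is even. Statement (b) follows from the bound on the $t$-derivative and from (3.1), applied to the $z$-gradient of that periodic function.

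Let $\big||z|-\ell\big|\le2$. We insert Proposition 3.1(b) and replace $c_\varepsilon$ by $1$. The replacement costs a factor $\varepsilon$, after an integration by parts. With (3.3) and (1.1), this gives
$$\omega_\varepsilon(z)-\omega(|z|)=O(\varepsilon^\tau e^{2\delta\ell}e^{-\ell}).$$
The derivatives of this difference up to order four are $O(e^{2\delta\ell}e^{-\ell})$. Interpolation and (1.1) prove (c). ∎

## 4 Gluing bumps along a network

Put $\varsigma:=2\sin(\pi/8)\approx0.765$. For large $\ell$, define $\ell^*$ by $g(\ell^*)=\varsigma g(\ell)$. By (3.4),
$$\ell^*-\ell\to|\log\varsigma|\in(0,\tfrac13). \tag{4.1}$$
As $\ell$ runs through $[K\log m,2K\log m]$, the continuous function $\varsigma m\ell^*/\ell$ varies by an amount of order $m/\log m$. We can therefore fix $\ell$ in this interval so that
$$m':=\varsigma m\ell^*/\ell\quad\text{is an integer.}$$

In a plane through the origin, take two regular octagons centered at $0$, with vertices on the same rays and with circumradii
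$$r:=1/\varsigma,\qquad R:=r+\ell^*/\ell .$$
Their sides have lengths $1$ and $(m+m')/m$. Join corresponding vertices by eight spokes. The resulting graph has 16 vertices and 24 edges. We denote the tuple of its vertices by $Y^*$.

Dilate the graph by $m\ell$ and divide each edge $e$ into $m_e$ equal links, as follows.

| edge $e$ | $m_e$ | length of a link | $\sigma_e$ |
|---|---|---|---|
| outer side | $m+m'$ | $\ell$ | $+1$ |
| spoke | $m$ | $\ell^*$ | $-1$ |
| inner side | $m$ | $\ell$ | $-1$ |

This gives $n:=8(3m+m'-1)$ points. We write $i\sim j$ if the points $i$ and $j$ form a link. We give all vertices the sign $+1$ and require $\sigma_i\sigma_j=\sigma_e$ on the links of $e$. This is consistent because $m$ is even.

Let $\Omega$ be the open set of all $\xi=(\xi_1,\dots,\xi_n)$ with
$$\big||\xi_i-\xi_j|-\ell\big|<1\ \text{ if }i\sim j,\qquad|\xi_i-\xi_j|>\tfrac{11}{10}\ell\ \text{ for all other }i\ne j .$$
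Edges with a common vertex meet at angles of at least $3\pi/8$, and $2\sin(3\pi/16)>1.11$. Disjoint edges have distance of order $m\ell$. Hence our configuration lies in $\Omega$.

For $\xi\in\Omega$ and $|s|<1$ put
$$t:=\bar t+e^{-\ell/2}s,\qquad U_i:=U_{\xi_i,t},\qquad v:=\sum_i\sigma_iU_i .$$
With each link counted once, define
$$W_0(\xi,s):=-\sum_{i\sim j}\sigma_i\sigma_j\,\omega_\varepsilon(\xi_i-\xi_j)+\frac n4M'_\varepsilon e^{-\ell}s^2 .$$
From now on, $X$ and $\varpi$ belong to the points $\xi_1,\dots,\xi_n$ and the exponent $\delta$.

**Proposition 4.1.** *There are $w=w(\xi,s)\in X\cap H^1$ with $\|w\|=O^*(e^{-p\ell/4})$ and a function $W\in C^1(\Omega\times(-1,1))$ with the following properties.*

*(a) $W$ is invariant under a common translation of all $\xi_i$ by an element of $\varepsilon\Lambda$.*

*(b) If $(\xi,s)$ is a critical point of $W$, then $(v+w,t)$ solves (2.2).*

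*(c) $\nabla W=\nabla W_0+O^*(e^{-(1+\vartheta)\ell})$.*

*Proof.* We write $f$ for $f_\varepsilon$. For bounded $x,y$, (2.3) implies
$$
\begin{aligned}
|f(x+y)-f(x)|&\le C(|x|+|y|)^{p-2}|y|,\\
|x|\,|f(x+y)-f(x)-f'(x)y|&\le C(|x|+|y|)^{p-2}y^2.
\end{aligned} \tag{4.2}
$$
For the second bound, distinguish the cases $|y|\le|x|/2$ and $|y|>|x|/2$.

At each point of $\mathbb R^N$, let $A\ge B$ be the two largest of the numbers $|U_i|$. Then
$$\sum_i|U_i|\le C,\qquad AB\le Ce^{-(1-3\delta)\ell}\varpi^2=O^*(e^{-\ell})\varpi^2,\qquad\int\varpi\le Cn. \tag{4.3}$$

*Step 1: the correction.* We solve
$$v+w=T\Big(f(v+w)+\sum\mu_{ij}\psi_{ij}\Big),\qquad\int w\psi_{ij}=0, \tag{4.4}$$
in the ball $\|w\|+|\mu|<e^{-\ell/2}$. By (4.2), (4.3) and $2<p<4$,
$$\Big|f(v)-\sum_if(\sigma_iU_i)\Big|\le Cn^3A^{p-2}B\le Cn^3(AB)^{p/4}=O^*(e^{-p\ell/4})\varpi .$$
Together with Proposition 3.1(c), this shows that the error in (4.4) at $(w,\mu)=0$ is $O^*(e^{-p\ell/4})$. Moreover $|f'(v+w)-P|_\infty\to0$ uniformly on the ball. Lemma 2.2, (1.2) and the contraction principle give a unique solution, with
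$$\|w\|+|\mu|=O^*(e^{-p\ell/4}).$$
It is $C^1$ in $(\xi,s)$ with values in $X$, and by (4.4) also with values in $H^1$. Define
$$W(\xi,s):=\frac12\langle v+w,v+w\rangle-\int F_\varepsilon(v+w)-\frac t2nM .$$
Property (a) follows from uniqueness.

*Step 2: critical points.* Let $Z:=\partial U_i/\partial\xi_{il}$. Using (4.4) and differentiating its constraints, we obtain
$$
\partial_{\xi_{il}}W=\sigma_i\sum_{i',j}\mu_{i'j}\int\psi_{i'j}Z+\sum_j\mu_{ij}\int w\,\partial_l\psi_{ij}, \tag{4.5}
$$
$$
e^{\ell/2}\partial_sW=\frac12\Big(\int b_\varepsilon(v+w)^2-nM\Big)+\sum_{i,j}\mu_{ij}\int\psi_{ij}\,\partial_tv. \tag{4.6}
$$
The matrix acting on $\mu$ in (4.5) has diagonal blocks $-\sigma_id(t)\,\mathrm{Id}+o(1)$. Its other entries are $O^*(e^{-\ell})$, so it is invertible. At a critical point we therefore have $\mu=0$, and (4.6) gives the mass constraint. This proves (b).

*Step 3: the gradient.* By (4.6) and Proposition 3.2(a),
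$$\partial_sW=\frac n2M'_\varepsilon e^{-\ell}s+O^*(e^{-\ell/2-p\ell/4}).$$
This is the $s$-component of (c).

The last sum in (4.5) is $O^*(e^{-p\ell/2})$. The first term equals $\sigma_i\big(\langle v+w,Z\rangle-\int f(v+w)Z\big)$. By Proposition 3.1(c), we have $LU_j=f(U_j)$ and $LZ=f'(U_i)Z$ up to errors $O(e^{-2\ell})$ in $L^2$. Hence
$$
\partial_{\xi_{il}}W=-\sum_{j\ne i}\sigma_i\sigma_j\langle Z,U_j\rangle-\sigma_i\int DZ+O^*(e^{-p\ell/2}), \tag{4.7}
$$
where
$$D:=f(v+w)-\sum_jf(\sigma_jU_j)-f'(U_i)(v+w-\sigma_iU_i).$$

To estimate $D$ at a point, expand $f(v+w)$ around the largest term $\sigma_jU_j$. The remaining terms sum to at most $nB+|w|$ in modulus. If $j=i$, use the second bound in (4.2). If $j\ne i$, use the first bound and $|U_i|\le B$. In both cases
$$|U_i|\,|D|\le Cn^4\big((A+|w|)^{p-2}(B+|w|)^2+AB^{p-1}\big)\le Cn^4\big((AB)^{p/2}+w^2\big).$$
For the last inequality, distinguish $|w|\le B$ from $|w|>B$.

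On $B_{2\ell}(\xi_i)$, Proposition 3.1 gives $|Z|\le Ce^{4\delta\ell}U_i$. Outside this ball we have $|D|\le Cn$, and the integral of $|Z|$ is $O^*(e^{-2\ell})$. With (4.3) we conclude that $\int DZ=O^*(e^{-p\ell/2})$.

Finally, apply Proposition 3.2(b) to the sum in (4.7). The links give $\partial_{\xi_{il}}W_0+O^*(e^{-3\ell/2})$, and all other pairs give $O^*(e^{-11\ell/10})$. This proves (c). ∎

## 5 Proof of Theorem 1.2

We first introduce linear coordinates $(x_0,Y,\eta)$ for configurations $\xi$. The vertices of the network are placed at $x_0+m\ell Y_j$, where $\sum_{j=1}^{16}Y_j=0$. Orient the edges, and let $Y_e$ be the difference of the values of $Y$ at the ends of $e$. The link vectors along $e$ are written as
$$z_e+\eta_{e,1},\ \dots,\ z_e+\eta_{e,m_e},\qquad\text{where } z_e:=\frac{m\ell}{m_e}Y_e,\quad\sum_j\eta_{e,j}=0 .$$
The map $(x_0,Y,\eta)\mapsto\xi$ is an isomorphism of norm $O^*(1)$, and
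$$W_0=-\sum_e\sigma_e\sum_{j=1}^{m_e}\omega_\varepsilon(z_e+\eta_{e,j})+\frac n4M'_\varepsilon e^{-\ell}s^2. \tag{5.1}$$
For $\eta=0$ and $s=0$ this equals $m\ell g(\ell)\,\mathcal E_\varepsilon(Y)$, where
$$\mathcal E_\varepsilon(Y):=-\frac1{m\ell g(\ell)}\sum_e\sigma_em_e\,\omega_\varepsilon(z_e).$$

Define $\mathcal E$ on $(\mathbb R^N)^{16}$ by the same formula, with $\omega(|z_e|)$ in place of $\omega_\varepsilon(z_e)$. It is invariant under rigid motions. Let $\mathcal N$ be the orthogonal complement of the infinitesimal rigid motions of $Y^*$. The following lemma is proved in the Appendix.

**Lemma 5.1.** *$Y^*$ is a critical point of $\mathcal E$. For large $m$, the Hessian $D^2\mathcal E(Y^*)$ restricts to an isomorphism of $\mathcal N$ whose inverse is bounded independently of $m$.*

*Step 1: the anisotropy.* For $O\in SO(N)$, consider the function
$$y\mapsto\mathcal E_\varepsilon(O(Y^*+y)),\qquad y\in\mathcal N,\quad|y|<\varepsilon^{\tau/5}.$$
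By Proposition 3.2(c) and (3.4), it differs from $\mathcal E(Y^*+y)$ in $C^2$ by at most $C\ell^C\varepsilon^{\tau/3}\le\varepsilon^{\tau/4}$. The third derivatives of $\mathcal E$ are $O(\ell^C)$ on this ball. Lemma 5.1 and the contraction principle give a unique critical point $y(O)=O(\varepsilon^{\tau/4})$. The Hessian there has a uniformly bounded inverse, and $y(O)$ is $C^{k-1}$ in $O$.

*Step 2: position and orientation.* Let $Z:=(\mathbb R^N/\varepsilon\Lambda)\times SO(N)$ and $\rho:=e^{-\vartheta\ell/2}$. For $z=(x_0,O)\in Z$ and $\mathbf y=(y,\eta,s)$ with $y\in\mathcal N$ and $|\mathbf y|<\rho$, take the configuration with coordinates
$$x_0,\qquad Y=O\big(Y^*+y(O)+y\big),\qquad\eta .$$
It belongs to $\Omega$. Indeed, link lengths and angles change by $o(1)$, and $\eta$ moves each point by at most $\sqrt n\rho=o(1)$.

By Proposition 4.1(a), we may regard $W$ and $W_0$ as functions on $Z\times B_\rho$. The parametrization is a submersion, because $\mathcal N$ is complementary to the infinitesimal rigid motions at all points near $Y^*$. Critical points on $Z\times B_\rho$ are therefore critical points of the original function $W$.

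By Step 1 and $\sum_j\eta_{e,j}=0$, formula (5.1) gives $\nabla_{\mathbf y}W_0(z,0)=0$. For the same reason, $H(z):=D^2_{\mathbf y}W_0(z,0)$ is block diagonal:

- The $y$-block is $m\ell g(\ell)$ times the Hessian from Step 1.
- The $\eta$-block acts on each $\eta_{e,j}$ by $-\sigma_eD^2\omega_\varepsilon(z_e)$. The eigenvalues of $D^2[\omega(|z|)]$ are $-g'(|z|)$ and $-g(|z|)/|z|$. By Proposition 3.2(c), those of this block have modulus at least $g(\ell)/(C\ell)$.
- The $s$-block is $\frac n2M'_\varepsilon e^{-\ell}$, where $M'_\varepsilon\to\nu M/2>0$.

Thus $|H(z)\mathbf y|\ge\kappa|\mathbf y|$ with $\kappa:=e^{-\ell}/m$. The third $\mathbf y$-derivatives of $W_0$ are $O^*(e^{-\ell})$. Proposition 4.1(c) now gives
$$|\nabla_{\mathbf y}W-H(z)\mathbf y|=O^*\big(e^{-\ell}\rho^2+e^{-(1+\vartheta)\ell}\big)=\kappa\rho\,O^*(e^{-\vartheta\ell/2}).$$
By (1.2), Lemma 2.3 applies for large $m$, so $W$ has a critical point. Proposition 4.1(b) yields a solution $v_*=v+w$ of (2.2) with $t\to1$. Through (2.1) it gives a solution $(u_n,\lambda_n)$ of $(P_\alpha)$.

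*Step 3: the asymptotics.* Property (i) and the formula for $\lambda_n$ follow from Propositions 3.1(b) and 4.1. These also give
$$\Big|v_*-\sum_i\sigma_iQ(\cdot-\xi_i)\Big|_2^2=o(n).$$
Testing (2.2) with $v_*$, we obtain
$$
\begin{aligned}
\Phi(u_n)-\frac{\lambda_0\alpha}2&=\frac{\alpha\varepsilon^2}{nM}\Big(\int\big(\tfrac12f_\varepsilon(v_*)v_*-F_\varepsilon(v_*)\big)-\frac t2nM\Big)\\
&=\frac{\alpha\varepsilon^2}M\Big(\frac{p-2}{2p}\int Q^p-\frac M2+o(1)\Big).
\end{aligned}
$$
The Pohozaev identity for $Q$ gives $\frac{p-2}{2p}\int Q^p=\frac M{\nu+2}$. This proves (ii).

For (iii), take cutoffs $\chi_i$ with bounded gradients that equal $1$ on $B_{\ell/4}(\xi_i)$ and are supported in $B_{\ell/3}(\xi_i)$. Testing (2.2) with $\chi_i^2v_*$, we find, uniformly in $i$,
$$\langle\chi_iv_*,\chi_iv_*\rangle-\int f_\varepsilon'(v_*)\chi_i^2v_*^2=(2-p)\int Q^p+o(1)<0 .$$
The supports are disjoint, so the second variation is negative definite on an $n$-dimensional space. The mass constraint removes at most one dimension. ∎

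**Remark 5.2.** After (2.3) we used only the stated properties of $a,b,c$ and $f_\varepsilon$, the ellipticity of $a$ and the positivity of $b$. The same proof therefore gives Theorem 1.1 for
$$-\operatorname{div}(A(x)\nabla u)+Vu-\Gamma(x)f(u)=\lambda u .$$
Here $A$ is periodic, Lipschitz, symmetric and positive definite, and $\Gamma\in L^\infty$ is periodic with $\langle\Gamma\varphi^p\rangle>0$, where $\varphi$ is the periodic ground state of the linear part.

## Appendix A: Proof of Lemma 5.1

Put $L_e:=|Y_e^*|$. For a displacement $X\in(\mathbb R^N)^{16}$, let $d_e(X):=X_e\cdot Y_e^*/L_e$ be the first order change in the length of $e$. Define the tensions
$$\theta_e:=1\ \text{ on outer sides},\qquad\theta_e:=-\varsigma\ \text{ on spokes},\qquad\theta_e:=-1\ \text{ on inner sides}.$$
Let $\beta_e:=\beta(\ell^*)$ on spokes and $\beta_e:=\beta(\ell)$ otherwise, with $\beta$ from (3.4). Differentiation gives $D\mathcal E(Y^*)X=\sum_e\theta_ed_e(X)$ and
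$$
D^2\mathcal E(Y^*)[X,X']=S(X,X')-\sum_e\frac{\theta_e}{L_e}(1+\beta_e)\,d_e(X)\,d_e(X'), \tag{A.1}
$$
where
$$S(X,X'):=\sum_e\frac{\theta_e}{L_e}X_e\cdot X'_e .$$

At a vertex of a regular octagon, the two unit vectors arriving along the sides add up to $\varsigma$ times the outward radial unit vector. Hence
$$\sum_e\theta_ed_e(X)=0\qquad\text{for all }X, \tag{A.2}$$
so $Y^*$ is critical. Equivalently, $S(Y^*,\cdot)=0$. Since $S$ acts on each coordinate separately, $S(X,\cdot)=0$ whenever $X$ is an affine function of the vertex positions.

As $m\to\infty$, the graph converges to the one with $R=r+1$. Steps 1 and 2 apply to any radii $R>r>0$, and so also to this limit.

*Step 1: up to a factor, (A.2) is the only linear relation among the $d_e$.* Such a relation is a balance of forces at every vertex. Each vertex has three coplanar, pairwise nonparallel edges, so the force on one of them determines the other two. The graph is connected, which proves the claim. In particular, $d=(d_e)$ has rank $23$.

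*Step 2: let $\mathcal M:=\ker d$. If $X\in\mathcal M$ and $S(X,\cdot)=0$ on $\mathcal M$, then $X$ is an infinitesimal rigid motion.* The space $\mathcal M$ is the $S$-orthogonal sum of its planar part and of all displacements normal to the plane. We treat the two separately.

The planar part has dimension $32-23=9$. It contains the displacements that take the same value $x_j$ at both ends of the $j$-th spoke, with $x_{j+1}-x_j$ orthogonal to the corresponding side. These form a space of dimension at least $8$ that does not contain the rotation. Together with the rotation they therefore span the planar part. On this space
$$S(X,X)=\frac1\varsigma\Big(\frac1R-\frac1r\Big)\sum_j|x_{j+1}-x_j|^2,$$
which vanishes only for translations. Since the rotation lies in the kernel of $S$, the claim holds for planar $X$.

For a normal coordinate we use Fourier analysis on $\mathbb Z_8$. Consider the mode with values $xe^{i\pi lj/4}$ at the outer vertices and $ye^{i\pi lj/4}$ at the inner ones. There $S$ is a positive multiple of
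$$\frac{\varrho}R|x|^2-\frac{\varrho}r|y|^2-\frac{|x-y|^2}{R-r},\qquad\varrho:=\frac{\sin^2(\pi l/8)}{\sin^2(\pi/8)}.$$
This form is nonzero and has determinant $\varrho(1-\varrho)/(Rr)$, which vanishes only for $l=0,\pm1$. So the kernel is three-dimensional and consists of the affine functions. Affine normal displacements are infinitesimal rigid motions.

*Step 3: the uniform bound.* The Hessian is symmetric and vanishes on infinitesimal rigid motions, so it preserves $\mathcal N$. Suppose that, along a sequence $m\to\infty$, there are unit vectors $X^m\in\mathcal N$ with $D^2\mathcal E(Y^*)X^m\to0$. We may assume that $X^m\to X$. Then $X$ is a unit vector orthogonal to the infinitesimal rigid motions of the limit graph.

Put $\pi_e^m:=\theta_e(1+\beta_e)d_e(X^m)/L_e$. By (A.1), the functionals $\sum_e\pi_e^md_e$ are bounded. Step 1 gives $\pi^m=c_m\theta+O(1)$ with $c_m\in\mathbb R$, that is,
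$$d_e(X^m)=\frac{c_mL_e}{1+\beta_e}+O(1/\ell).$$
Since $\beta_e/\ell\to1$ for all $e$, there is a number $c$ with $d_e(X)=cL_e$ for every edge of the limit graph.

Now test (A.1) with $X'=Y^*$. Using $S(Y^*,\cdot)=0$ and (A.2), we find
$$o(1)=-\sum_e\theta_e(1+\beta_e)\,d_e(X^m)=\varsigma\big(\beta(\ell^*)-\beta(\ell)\big)\sum_{\text{spokes}}d_e(X^m).$$
By (3.4) and (4.1), $\beta(\ell^*)-\beta(\ell)\to|\log\varsigma|\ne0$. Hence $c=0$, so $X\in\mathcal M$.

The rank of $d$ is constant, so the spaces $\mathcal M$ converge to that of the limit graph. Testing (A.1) with their elements gives $S(X,\cdot)=0$ on $\mathcal M$. By Step 2, $X$ is an infinitesimal rigid motion, a contradiction. ∎
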